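\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\X}{\mathbb{X}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ppi}{\bm{\pi}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[$L^p$ heat asymptotics for arbitrary initial data]{$L^p$ asymptotics for the heat equation on symmetric spaces for arbitrary initial data}
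\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/K$ be a Riemannian symmetric space of non-compact type and of any rank, and let $1\le p<2$. We find the leading large-time term of every non-zero solution $u$ of the heat equation with data in $L^p(G/K)$, with no assumption on symmetry, sign, decay or mass. It is an explicit multiple $U_p$ of the horocycle transform of $u$, and
$$\|u(t,\cdot)\|_p^{-1}\,\|u(t,\cdot)-U_p(t,\cdot)\|_p=\mathrm{o}(t^{-1/3}),\qquad \|u(t,\cdot)\|_p=e^{-\frac{4}{pp'}|\rho|^2t+\mathrm{o}(t^{1/3})}.$$
Both error terms are optimal. If the data lie in $L^q$ with $q<2$, for instance in $L^1$, then for each $p\in(q,\infty]$ there is an integer $j\ge0$ such that $\|u(t,\cdot)\|_p\sim C\,t^{-j/2}\|h_t\|_p$, where $h_t$ is the heat kernel, and $u$ is asymptotic in relative error to $h_t$ times a mass function of order $j$. No moment condition is needed. This strengthens a theorem of Papageorgiou. For $1\le p\le2$ we also characterize the $L^p$ data for which the conclusion of that theorem holds.
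\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G_t(H)=(4\pi t)^{-\ell/2}e^{-|H|^2/4t}$ be the Gauss kernel on $\mathbb{R}^\ell$. It is classical that an integrable function $u_0$ with integral $M$ satisfies
\begin{equation}\label{euclid}
\|G_t\|_p^{-1}\,\|u_0*G_t-M\,G_t\|_p\longrightarrow0\qquad\text{as }t\to\infty,\quad1\le p\le\infty.
\end{equation}
This gives the leading term of the solution when $M\neq0$. When $M=0$, the leading term is a derivative of $G_t$, provided that $u_0$ has enough moments and one of them is non-zero \cite{DZ92}. Some hypothesis of this kind is needed, since the solution decays exponentially if $\widehat{u_0}$ vanishes near the origin.

Consider now a symmetric space $\X=G/K$ of non-compact type and rank $\ell$, with heat kernel $h_t$, and the solution $u(t,\cdot)=u_0*h_t$ of
\begin{equation}\label{heat}
\partial_tu=\Delta u,\qquad u(0,\cdot)=u_0.
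\end{equation}
For $p=1$, the analogue of \eqref{euclid} is true for bi-$K$-invariant data and false in general. This is due to V\'azquez \cite{Vaz18} on real hyperbolic spaces, and to Anker, Papageorgiou and Zhang \cite{APZ23} in any rank. Naik, Ray and Sarkar \cite{NRS24} treated bi-$K$-invariant data for all $p$, with a constant $M$ depending on $p$. Papageorgiou removed the symmetry assumption by allowing the mass to be a function. Write $g\in Ne^{A(g)}K$ and $g\in Ke^{g^+}K$ in the Iwasawa and Cartan decompositions, let $\varphi_0$ be the ground spherical function, and for $x=ke^H$ with $H\in\fa^+$ put
$$M_p(u_0)(x)=\int_G\dd y\,u_0(y)\,e^{\frac2p\ip{\rho}{A(k^{-1}y)}}\quad(p\le2),\qquad M_p(u_0)(x)=\frac{(u_0*\varphi_0)(x)}{\varphi_0(x)}\quad(p>2).$$

\begin{theorem}[\cite{Pap25}]\label{thm:old}
Let $1\le p\le\infty$ and assume that $\int_G\dd y\,|u_0(y)|\,e^{\max(2/p,1)\ip{\rho}{y^+}}<\infty$. Then
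\begin{equation}\label{old}
\|h_t\|_p^{-1}\,\|u(t,\cdot)-M_p(u_0)\,h_t\|_p\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation}
\end{theorem}

It is asked in \cite{Pap25} whether \eqref{old} holds for all $u_0\in L^1(\X)$. On real hyperbolic spaces and for $p=1$, Ca\~nizo, G\'arriz and Mar\'in \cite{CGM26} proved it for non-negative integrable data, with the rate $t^{-1/2}$ under a moment and an entropy condition. Analogues of Theorem \ref{thm:old} on affine buildings and on trees are given in \cite{PT25,Pap26}.

In all these results the error is compared with the heat kernel. So they find the leading term only for solutions of the same size as $h_t$. If $M_p(u_0)=0$, then \eqref{old} says only that $u$ is smaller than $h_t$. For a general $u_0\in L^p(\X)$ with $p>1$, the mass function does not exist. Here we compare the error with the solution itself, and we make no assumption on the mass.

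For $1\le p\le2$ let
$$\rho_p=\big(\tfrac2p-1\big)\rho,\qquad\beta_p=|\rho|^2-|\rho_p|^2=\tfrac{4}{pp'}|\rho|^2.$$
For $p<2$ let $\cc_p=\cc(-i\rho_p)$, where $\cc$ is the Harish-Chandra function. With the measures normalized as in Section \ref{sec:prelim} and $G_t$ the Gauss kernel on $\fa$, define for $k\in K$ and $H\in\fa^+$
\begin{equation}\label{profile}
U_p(t,ke^H)=\cc_p^{-1}\,e^{-|\rho|^2t-\ip{\rho}{H}}\int_G\dd y\,u_0(y)\,e^{\ip{\rho}{A(k^{-1}y)}}\,G_t\big(H-A(k^{-1}y)\big).
\end{equation}
Our first main result applies to every complex-valued $L^p$ solution.

\begin{theorem}\label{thm:A}
Let $1\le p<2$.
\begin{enumerate}
\item[(i)] For every non-zero $u_0\in L^p(\X)$, as $t\to\infty$,
\begin{equation}\label{relative}
\|u(t,\cdot)\|_p^{-1}\,\|u(t,\cdot)-U_p(t,\cdot)\|_p=\mathrm{o}(t^{-1/3})
\end{equation}
and
\begin{equation}\label{decay}
\|u(t,\cdot)\|_p=e^{-\beta_pt+\mathrm{o}(t^{1/3})}.
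\end{equation}
If $u_0\ge0$, the left side of \eqref{relative} is $\mathrm{O}(t^{-1/2})$.
\item[(ii)] These estimates are optimal for every $\X$ and every $p$. Given a positive function $\varepsilon(t)\to0$, there are a non-zero bi-$K$-invariant $u_0\in L^p(\X)$ and a sequence of times tending to infinity along which the left side of \eqref{relative} is at least $\varepsilon(t)\,t^{-1/3}$, and $\|u(t,\cdot)\|_p\le e^{-\beta_pt-\varepsilon(t)t^{1/3}}$. For $u_0=h_1$ the left side of \eqref{relative} is $\asymp t^{-1/2}$.
\end{enumerate}
\end{theorem}

If $u_0$ lies in a Lebesgue space of smaller exponent, the leading term is again a mass function times the heat kernel, and the exponents $p\ge2$ are covered too. For $p\le2$ and $j=0,1,2,\dots$, consider the polynomials in $\zeta\in\fa_{\mathbb C}$
\begin{equation}\label{Pj}
P_j(k,\zeta)=\frac1{j!}\int_G\dd y\,u_0(y)\,e^{\frac2p\ip{\rho}{A(k^{-1}y)}}\,\ip{\zeta}{A(k^{-1}y)}^j.
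\end{equation}
Let $\ppi$ be the product of the positive indivisible roots. We define the \emph{mass function of order $j$} by
$$M_p^j(u_0)(t,ke^H)=\frac{P_j(k,-\nabla)\gamma_t(H)}{\gamma_t(H)},\qquad\gamma_t(H)=\begin{cases}G_t(H-2t\rho_p)&\text{if }p<2,\\ \ppi(H)\,G_t(H)&\text{if }p=2.\end{cases}$$
For $p>2$ we set
$$M_p^j(u_0)(t,x)=t^{-j/2}\,\frac{(u_0*\psi_j)(x)}{\psi_0(x)},$$
where the $\psi_j$, given by \eqref{psij}, are the coefficients of the large-time expansion of $h_t$. In all cases $M_p^0(u_0)=M_p(u_0)$.

\begin{theorem}\label{thm:B}
Let $1\le q<2$ and $q<p\le\infty$, and let $u_0\in L^q(\X)$ be non-zero. Then the functions $M_p^j(u_0)$ are defined almost everywhere and are not all zero. If $j$ is the least index for which $M_p^j(u_0)\ne0$, then as $t\to\infty$,
$$\|u(t,\cdot)\|_p^{-1}\,\big\|u(t,\cdot)-M_p^j(u_0)(t,\cdot)\,h_t\big\|_p\longrightarrow0\qquad\text{and}\qquad\|u(t,\cdot)\|_p\sim C\,t^{-j/2}\,\|h_t\|_p$$
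for some $C\in(0,\infty)$.
\end{theorem}

Returning to the normalization by $\|h_t\|_p$, we obtain the exact range of validity of Theorem \ref{thm:old} for $p\le2$. Below, $\MM$ is the centralizer of $\fa$ in $K$, $\mathcal H$ is the Helgason--Fourier transform, and $\nu$ is the dimension at infinity. A function $M$ on $K/\MM$ is identified with the function $ke^H\mapsto M(k)$ on $\X$.

\begin{corollary}\label{cor:iff}
Let $1\le p\le2$, $u_0\in L^p(\X)$ and $M\in L^p(K/\MM)$. Then $\|u(t,\cdot)-Mh_t\|_p=\mathrm{o}(\|h_t\|_p)$ if and only if the following holds as $r\to0^+$.
\begin{enumerate}
\item[(i)] For $p<2$: as functions of $(k,Z)$,
$$\int_G\dd y\,u_0(y)\,e^{\frac2p\ip{\rho}{A(k^{-1}y)}}\,e^{-|Z-rA(k^{-1}y)|^2}\longrightarrow M(k)\,e^{-|Z|^2}\qquad\text{in }L^p(K\times\fa).$$
\item[(ii)] For $p=2$:\quad $\displaystyle r^{-\nu}\int_{|\lambda|<r}\dd\lambda\,|\cc(\lambda)|^{-2}\,\|\mathcal Hu_0(\lambda,\cdot)-M\|_{L^2(K)}^2\longrightarrow0$.
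\end{enumerate}
\end{corollary}

In particular \eqref{old} holds for all $u_0\in L^1(\X)$ and all $p\in[1,\infty]$. For $p>1$ this follows from Theorem \ref{thm:B}, whether $j=0$ or $j>0$, and for $p=1$ see Remark \ref{rem:L1}.

The restrictions on the exponents are necessary. Theorem \ref{thm:B} fails for $p=q$, by Theorem \ref{thm:A}(ii). If $u_0$ is bi-$K$-invariant and its spherical transform belongs to $\mathcal C_c^\infty(\fa\smallsetminus\{0\})$, then $u_0\in L^p$ for all $p\ge2$, and in these norms $u$ decays exponentially faster than $h_t$. So \eqref{decay} fails for $p\ge2$, and Theorem \ref{thm:B} fails for $q\ge2$. For $2<p<\infty$, a shifted heat semigroup has a dense orbit in $L^p(\X)$ \cite{PS14}. Hence there is a solution for which $u(t,\cdot)/\|u(t,\cdot)\|_p$ accumulates at every point of the unit sphere.

Unlike \cite{Pap25}, we do not use critical regions, since a general $L^p$ solution does not concentrate where $h_t$ does. We use instead the horocycle transform, which turns \eqref{heat} into the heat equation on $\fa$. Lax and Phillips \cite{LP79} used it in a similar role for waves in $L^2$. There are three main steps.
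\begin{itemize}
\item An estimate in operator norm compares a solution with its horocycle transform. It combines the passage to a solvable subgroup, as in Herz's principle \cite{Her70}, with the entropy method for random walks \cite{KV83} in the quantitative form of \cite{EK10,BDKY15}. A different entropy method is used in \cite{CGM26}.
\item The horocycle transform decays exponentially outside a cone. Its Fourier transform therefore has a convergent logarithmic integral, which is the source of the exponent $1/3$.
\item For $u_0\in L^q$ with $q<p\le2$, the horocycle transform is exponentially localized in almost every direction $k$, around a point that depends on $k$. This takes the place of moment conditions.
\end{itemize}

Section \ref{sec:prelim} collects known facts. Section \ref{sec:mass} deals with the horocycle transform and the mass functions. The range $1\le p<2$ is treated in Section \ref{sec:small} and the range $2\le p\le\infty$ in Section \ref{sec:large}. The Appendix specializes to real hyperbolic space. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, $a\asymp b$ if $a\lesssim b\lesssim a$, and $a\sim b$ if $a/b\to1$.

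\section{Preliminaries}\label{sec:prelim}

Our notation is close to that of \cite{Pap25}. General references are \cite{GV88,Hel94,Hel00} and \cite[Section 2]{AJ99}.

\subsection{Non-compact Riemannian symmetric spaces}
The group $G$ is connected, semisimple and non-compact, with finite center, and $K$ is a maximal compact subgroup. Functions on $\X$ are viewed as right $K$-invariant functions on $G$, and $o=eK$. We fix a Cartan subspace $\fa\cong\mathbb R^\ell$, with Weyl group $W$, and a chamber $\fa^+$. The positive roots, of multiplicities $m_\alpha$, form the set $\Sigma^+$, and the indivisible ones form $\Sigma_r^+$. Put $\nu_0=|\Sigma_r^+|$, $\nu=\ell+2\nu_0$ and
$$\rho=\tfrac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad\mu(H)=\min_{\alpha\in\Sigma^+}\ip{\alpha}{H},\qquad\ppi(H)=\prod_{\alpha\in\Sigma_r^+}\ip{\alpha}{H}.$$
Let $N$ and $\bar N$ be the nilpotent subgroups attached to $\Sigma^+$ and $-\Sigma^+$. Besides $A(g)$ and $g^+$ we use the decomposition $g=\kappa(g)\,e^{\HH(g)}\,\mathsf n(g)\in Ke^{\fa}N$, and we write $|g|=|g^+|=d(gK,o)$. Then
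\begin{equation}\label{basic}
|A(g)|\le|g|,\qquad\ip{\rho}{A(g)}\le\ip{\rho}{g^+},\qquad|(hgh')^+-g^+|\le|h|+|h'|.
\end{equation}
We also need the classical inequalities
\begin{equation}\label{nbar}
\ip{\rho}{\HH(\bar n)}\ge0,\qquad|\bar n|\lesssim1+\ip{\rho}{\HH(\bar n)}\qquad(\bar n\in\bar N).
\end{equation}
(For the second, $e^{4\ip{\rho}{\HH(\exp Y)}}$ is a polynomial in $Y\in\bar{\mathfrak n}$ which tends to infinity. It therefore dominates a positive power of $|Y|$, while $|\exp Y|\lesssim\log(2+|Y|)$.)

The measure $\dd k$ has mass one and $\dd H$ is Lebesgue measure. We normalize $\dd\bar n$ so that
\begin{equation}\label{KM}
\int_K\dd k\,\phi(k)=\int_{\bar N}\dd\bar n\,e^{-2\ip{\rho}{\HH(\bar n)}}\,\phi(\kappa(\bar n))
\end{equation}
for functions $\phi$ on $K/\MM$, and $\dd n$ is its image under the Cartan involution. With $\delta(H)=\prod_{\alpha\in\Sigma^+}(2\sinh\ip{\alpha}{H})^{m_\alpha}$, the invariant measure on $\X$ is normalized by
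\begin{equation}\label{haar}
\int_\X f=\int_K\dd k\int_{\fa^+}\dd H\,\delta(H)f(ke^H)=\int_\fa\dd H\int_N\dd n\,f(e^Hn)=\int_{\bar N}\dd\bar n\int_\fa\dd H\,e^{2\ip{\rho}{H}}f(\bar ne^H).
\end{equation}

On $\fa$ we put $\widehat f(\xi)=\int\dd H\,f(H)e^{-i\ip{\xi}{H}}$, and $B(D)$ denotes the Fourier multiplier with symbol $B$. By H\"older's inequality and the Plancherel theorem,
\begin{equation}\label{sobolev}
\|f\|_p\lesssim\sum_{|\gamma|\le\ell}\|\partial^\gamma\widehat f\|_2\qquad(1\le p\le2).
\end{equation}

\subsection{Spherical Fourier analysis}
For $\lambda\in\fa-i\fa^+$ the $\cc$-function is the absolutely convergent integral
\begin{equation}\label{cfun}
\cc(\lambda)=\int_{\bar N}\dd\bar n\,e^{-\ip{i\lambda+\rho}{\HH(\bar n)}}.
\end{equation}
Put $\bb(\lambda)=\ppi(i\lambda)\cc(\lambda)$. The functions $\bb(-\lambda)^{\pm1}$ are holomorphic near $\fa+i\overline{\fa^+}$. On that set they and their derivatives grow at most polynomially, and $\bb(0)>0$.

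The spherical functions $\varphi_\lambda$ are $W$-invariant in $\lambda$ and satisfy
\begin{equation}\label{split}
\varphi_\lambda(y^{-1}x)=\int_K\dd k\,e^{\ip{i\lambda+\rho}{A(k^{-1}x)}}\,e^{\ip{-i\lambda+\rho}{A(k^{-1}y)}},\qquad\int_K\dd k\,\varphi_\lambda(ykx)=\varphi_\lambda(y)\varphi_\lambda(x).
\end{equation}
For $H\in\overline{\fa^+}$ and $0<s\le1$ one has
\begin{gather}
|\partial_\lambda^\gamma\varphi_\lambda(x)|\le|x|^{|\gamma|}e^{|\im\lambda||x|}\varphi_0(x),\qquad\varphi_0(e^H)\asymp e^{-\ip{\rho}{H}}\prod_{\alpha\in\Sigma_r^+}(1+\ip{\alpha}{H}),\label{phi0}\\
\varphi_{-is\rho}(e^H)\le\cc(-is\rho)\,e^{(s-1)\ip{\rho}{H}}.\label{phis}
\end{gather}
The last bound follows from \eqref{nbar} and the expression of $\varphi_\lambda$ as an integral over $\bar N$ \cite[Ch.~IV, \S6]{Hel00}. For regular $\lambda\in\fa$ and $\mu(H)\ge1$, the Harish-Chandra expansion reads
\begin{equation}\label{HC}
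\varphi_\lambda(e^H)=\sum_{w\in W}\cc(w\lambda)\,\Phi_{w\lambda}(H),\qquad\Phi_\lambda(H)=e^{\ip{i\lambda-\rho}{H}}\big(1+\mathrm O(e^{-\mu(H)})\big).
\end{equation}
Here $\Phi_\lambda(H)$ is holomorphic in $\lambda\in\fa+i\overline{\fa^+}$, and the $\mathrm O$-term is uniform on that set \cite[Section 2.2]{AJ99}.

The Helgason--Fourier transform $\mathcal Hf(\lambda,k)=\int_G\dd y\,f(y)\,e^{\ip{-i\lambda+\rho}{A(k^{-1}y)}}$ extends to an isometry from $L^2(\X)$ into $L^2(\fa\times K,\,C_0|\cc(\lambda)|^{-2}\dd\lambda\dd k)$, where $C_0=(2\pi)^{-\ell}|W|^{-1}$. By a theorem of Kostant \cite{Kos69} (see also \cite{Hel94}),
\begin{equation}\label{dense}
\text{the functions }b_y(k)=e^{\ip{\rho}{A(k^{-1}y)}},\ y\in G,\text{ span a dense subspace of }L^2(K/\MM).
\end{equation}

The Kunze--Stein phenomenon \cite{Cow78} states that $L^a(G)*L^2(G)\subset L^2(G)$ continuously for $1\le a<2$. We use it in the following form.

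\begin{lemma}\label{lem:KS}
If $1\le q<2<p\le\infty$, there is $\epsilon>0$ such that $\big\||f|*(e^{\epsilon|\cdot|}\varphi_0)\big\|_p\lesssim\|f\|_q$.
\end{lemma}

\begin{proof}
Fix $2<r<\min(p,q')$. By \eqref{phi0}, $e^{\epsilon|\cdot|}\varphi_0\in L^r\cap L^\infty$ for small $\epsilon$. Interpolating the Kunze--Stein inclusion with $L^1*L^\infty\subset L^\infty$ gives $L^q*L^r\subset L^r$. Also $L^q*L^{q'}\subset L^\infty$, and $L^r\cap L^\infty\subset L^p$.
\end{proof}

\subsection{Heat kernel on symmetric spaces}
The heat kernel with respect to the measure \eqref{haar} satisfies
\begin{gather}
h_t(x)=C_0\int_\fa\dd\lambda\,|\cc(\lambda)|^{-2}\,e^{-t(|\lambda|^2+|\rho|^2)}\,\varphi_\lambda(x),\label{inv}\\
\int_N\dd n\,h_t(e^Hn)=e^{-|\rho|^2t-\ip{\rho}{H}}\,G_t(H).\label{abel}
\end{gather}
By \cite{AJ99,AO03}, for $t>0$ and $H\in\overline{\fa^+}$,
\begin{equation}\label{AJO}
h_t(e^H)\asymp t^{-\frac{\dim\X}2}\,\varphi_0(e^H)\,e^{-|\rho|^2t-\frac{|H|^2}{4t}}\prod_{\alpha\in\Sigma_r^+}(1+t+\ip{\alpha}{H})^{\frac{m_\alpha+m_{2\alpha}}2-1}.
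\end{equation}
Absorbing the polynomial factors in the Gaussian, we get for $t\ge1$
\begin{equation}\label{gauss}
e^{\beta_pt+\frac2p\ip{\rho}{H}}\,h_t(e^H)\lesssim e^{-\frac{|H-2t\rho_p|^2}{5t}}\times\begin{cases}t^{-\ell/2}&\text{if }1\le p<2,\\ t^{-(\ell+\nu_0)/2}&\text{if }p=2.\end{cases}
\end{equation}

\section{Horocycle transform and mass functions}\label{sec:mass}

For $1\le p\le2$ put $T_tf=e^{\beta_pt}f*h_t$. To a function $f$ on $\X$ we attach two functions on $K/\MM\times\fa$:
$$R_pf(k,H)=e^{\frac2p\ip{\rho}{H}}\int_N\dd n\,f(ke^Hn),\qquad J_pf(k,H)=\tau(H)\,e^{\frac2p\ip{\rho}{H}}f(ke^H).$$
Here $\tau(H)=(\delta(H)e^{-2\ip{\rho}{H}})^{1/p}$ on $\fa^+$ and $\tau=0$ elsewhere. Thus $J_p$ is an isometry from $L^p(\X)$ into $L^p(K\times\fa)$, and
\begin{equation}\label{tau}
0\le1-\tau(H)\lesssim\min(1,e^{-\mu(H)}).
\end{equation}
By \eqref{haar}, for functions $\phi$ on $\fa$,
\begin{equation}\label{push}
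\int_\fa\dd H\,R_pf(k,H)\,\phi(H)=\int_G\dd y\,f(y)\,e^{\frac2p\ip{\rho}{A(k^{-1}y)}}\,\phi(A(k^{-1}y)).
\end{equation}

Assume now that $p<2$. We identify $\X$ with the group $S=\bar Ne^{\fa}$. The space $L^p(S)$ is taken with respect to the \emph{right} Haar measure $\dd\bar n\dd H$, while $\dd y$ still denotes the measure \eqref{haar}. Let
$$E(\bar ne^H)=e^{-\frac2p\ip{\rho}{H}}.$$
Then $f\mapsto f/E$ is an isometry from $L^p(\X)$ onto $L^p(S)$, and $E(sx)=E(s)E(x)$ for $s\in S$, $x\in\X$. If $k_0\in K$ represents the longest element of $W$, then $E(x)=e^{\frac2p\ip{\rho}{A(k_0^{-1}x)}}$. So $T_tE=E$ by \eqref{abel}, and
$$Q_t(x,y)=e^{\beta_pt}\,h_t(y^{-1}x)\,E(y)/E(x)$$
is a semigroup of probability densities in $y$, with $Q_t(sx,sy)=Q_t(x,y)$ for $s\in S$. We have
\begin{equation}\label{markov}
(T_tf/E)(sx)=\int_S\dd y\,Q_t(x,y)\,(f/E)(sy).
\end{equation}
Right translations are isometries of $L^p(S)$, so $T_t$ is a contraction of $L^p(\X)$.

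If $n\in N$ and $\bar n$ is the image of $n^{-1}$ under the Cartan involution, then $|n|=|\bar n|$ and $E(n)=e^{-\frac2p\ip{\rho}{\HH(\bar n)}}$. Since $2/p>1$, \eqref{nbar} and \eqref{cfun} give
\begin{equation}\label{EN}
E(n)\le1,\qquad\int_N\dd n\,E(n)=\cc_p,\qquad\int_N\dd n\,|n|\,E(n)<\infty.
\end{equation}
Finally, for a function $F$ on $K/\MM\times\fa$ put
$$F^\flat(\bar ne^H)=e^{-\frac2p\ip{\rho}{\HH(\bar n)}}\,F\big(\kappa(\bar n),H+\HH(\bar n)\big).$$
By \eqref{KM}, $\|F^\flat\|_{L^p(S)}=\|F\|_p$. As $\bar ne^HN=\kappa(\bar n)e^{H+\HH(\bar n)}N$, we have
\begin{equation}\label{Rflat}
(R_pf)^\flat(s)=\int_N\dd n\,E(n)\,(f/E)(sn),\qquad s\in S.
\end{equation}
Note that $s\mapsto snK$ is the right translation of $S$ by the unique element of $S\cap nK$.

The next lemma is elementary, and we claim no novelty for it. For the horocycle transform of $L^p$ functions on hyperbolic space, see \cite{Rub14}.

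\begin{lemma}\label{lem:R}
Let $1\le p<2$ and $f\in L^p(\X)$. Then $\|R_pf\|_p\le\cc_p\|f\|_p$, and $R_pf=0$ only if $f=0$. Moreover, with the convolution taken in $\fa$,
\begin{equation}\label{intertwine}
R_pT_tf(k,H)=(G_t*R_pf)(k,H-2t\rho_p).
\end{equation}
\end{lemma}

\begin{proof}
The bound follows from \eqref{Rflat}, \eqref{EN} and Minkowski's inequality.

If $R_pf=0$, then $R_2f=0$. By \eqref{split} and \eqref{push}, $f*\varphi_\lambda=0$ for all $\lambda\in\fa$; the integrals converge absolutely because $\varphi_0\in L^{p'}$. By \eqref{inv}, $f*h_t=0$ for all $t>0$, so $f=0$.

For $y\in G$ and $A=A(k^{-1}y)$ we have $\int_N\dd n\,h_t(y^{-1}ke^Hn)=\int_N\dd n\,h_t(e^{H-A}n)$. By \eqref{abel}, the product of this integral with $e^{\beta_pt+\frac2p\ip{\rho}{H}}$ is $e^{\frac2p\ip{\rho}{A}}G_t(H-2t\rho_p-A)$. Integrating against $f(y)\dd y$ and using \eqref{push} gives \eqref{intertwine}.
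\end{proof}

The same computation shows that the profile \eqref{profile} satisfies
\begin{equation}\label{JU}
\cc_p\,e^{\beta_pt}\,J_pU_p(t,\cdot)=\tau\,R_pT_tu_0.
\end{equation}
The identities \eqref{intertwine} for different values of $p$ differ only by exponential factors. Hence \eqref{intertwine} also holds for $f\in L^q(\X)$ with $q<p$.

We come to the localization property on which Theorem \ref{thm:B} rests.

\begin{lemma}\label{lem:loc}
Let $1\le q<p\le2$ and $f\in L^q(\X)$. There are $\epsilon>0$ and a measurable map $k\mapsto H_k\in\fa$ such that the function
$$\mathsf m(k)=\int_\fa\dd H\,R_p|f|(k,H)\,e^{\epsilon|H-H_k|}$$
belongs to $L^p(K)$.
\end{lemma}

\begin{proof}
We may assume $f\ge0$. For $z,\zeta\in\mathbb Z^\ell$ and $q\le s\le2$ put
\begin{gather*}
a(k,z)=\int_{z+[0,1)^\ell}\dd H\int_N\dd n\,f(ke^Hn),\qquad a_s(k,z)=e^{\frac2s\ip{\rho}{z}}a(k,z),\\
I_s(\zeta)=\int_K\dd k\sum_z\big[a_s(k,z)\,a_s(k,z+\zeta)\big]^{s/2}=\int_K\dd k\sum_ze^{\ip{\rho}{2z+\zeta}}\big[a(k,z)\,a(k,z+\zeta)\big]^{s/2}.
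\end{gather*}
By the Cauchy--Schwarz inequality and Lemma \ref{lem:R}, $I_q(\zeta)\le I_q(0)\lesssim\|R_qf\|_q^q<\infty$. Next, let $\eta\in\fa$ have a fixed small length $\epsilon_0$. By \eqref{push}, \eqref{split}, \eqref{phi0} and Lemma \ref{lem:KS} for the pair $(q,q')$,
$$\sum_\zeta e^{\ip{\eta}{\zeta}}I_2(\zeta)\asymp\int_K\dd k\iint\dd H\dd H'\,e^{\ip{\eta}{H'-H}}R_2f(k,H)\,R_2f(k,H')=\int_\X(f*\varphi_{-i\eta})\,f\lesssim\|f\|_q^2.$$
Taking $\eta$ in the direction of $\zeta$, we get $I_2(\zeta)\lesssim e^{-\epsilon_0|\zeta|}$. By H\"older's inequality $s\mapsto I_s(\zeta)$ is log-convex. As $p>q$, it follows that $I_p(\zeta)\lesssim e^{-5\epsilon|\zeta|}$ for some $\epsilon>0$.

In particular $I_p(0)<\infty$. So for almost every $k$ the sequence $a_p(k,\cdot)$ attains its maximum. Let $H_k$ be the first point where it does, in a fixed enumeration of $\mathbb Z^\ell$. By H\"older's inequality and maximality,
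$$\mathsf m(k)^p\lesssim\sum_\zeta e^{2p\epsilon|\zeta|}\,a_p(k,H_k+\zeta)^p\le\sum_\zeta e^{4\epsilon|\zeta|}\big[a_p(k,H_k)\,a_p(k,H_k+\zeta)\big]^{p/2}.$$
Therefore $\int_K\mathsf m^p\lesssim\sum_\zeta e^{4\epsilon|\zeta|}I_p(\zeta)<\infty$.
\end{proof}

\begin{remark}\label{rem:order}
Apply the lemma to a non-zero $f=u_0$. For almost every $k$, the integrals \eqref{Pj} converge absolutely, and by \eqref{push} the coefficients of $P_j(k,\cdot)$ are, up to constants, the moments of order $j$ of $R_pu_0(k,\cdot)$. This function has an analytic Fourier transform. Since $R_pu_0\ne0$ by Lemma \ref{lem:R} for the exponent $q$, there is a least $j$ for which $P_j$ does not vanish almost everywhere.

The moments of order less than $j$ then vanish about every center, and those of order $j$ do not depend on the center. We may therefore compute them about $H_k$. In particular, the coefficients of $P_j(k,\cdot)$ are $\mathrm O(\mathsf m(k))$ and belong to $L^p(K/\MM)$.
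\end{remark}

\section{$L^p$ convergence, $1\le p<2$}\label{sec:small}

In this section $1\le p<2$. The main estimate says that after a long time the horocycle transform is close, in operator norm, to $\cc_p$ times the passage to polar coordinates.

\begin{proposition}\label{prop:key}
For $f\in L^p(\X)$ and $t\ge3$,
$$\|R_pT_tf-\cc_pJ_pT_tf\|_p+\|(1-\tau)R_pT_tf\|_p\lesssim t^{-1/2}\,\|f\|_p.$$
\end{proposition}

The proof requires two lemmas. For a continuous function $v$ on $\X\cong S$ put
$$\osc_Rv(x)=\sup_{d(x,x')\le R}|v(x')-v(x)|.$$

\begin{lemma}\label{lem:osc}
For $R>0$ and $t\ge3$ we have $\|\osc_R(T_tf/E)\|_{L^p(S)}\le C_R\,t^{-1/2}\|f\|_p$.
\end{lemma}

\begin{proof}
We first show that the entropy $\Ent(t)=-\int\dd y\,Q_t(o,y)\log Q_t(o,y)$ satisfies
\begin{equation}\label{entropy}
\Ent(t)=\tfrac\ell2\log t+\mathrm O(1)\qquad(t\ge1).
\end{equation}
Let $\phi_t(y)=t^{\ell/2}Q_t(o,y)$. By \eqref{gauss} and \eqref{basic},
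$$\phi_t(y)\lesssim e^{-|y^+-2t\rho_p|^2/5t}\,E(y)\,e^{-\frac2p\ip{\rho}{y^+}}\le1.$$
Fix $a\in(p/2,1)$, so that $|\phi_t\log\phi_t|\lesssim\phi_t^a$. With $s=2a/p-1\in(0,1)$ we have $\int_K\dd k\,E(ke^H)^a=\varphi_{-is\rho}(e^H)$. Hence \eqref{phis} and \eqref{haar} give
$$\int\dd y\,\phi_t(y)^a\lesssim\int_{\fa^+}\dd H\,e^{-a|H-2t\rho_p|^2/5t}\lesssim t^{\ell/2}.$$
Since $\Ent(t)=\frac\ell2\log t-t^{-\ell/2}\int\phi_t\log\phi_t$, this proves \eqref{entropy}.

Next put
$$\eta(t)^2=\int\dd z\,Q_1(o,z)\,\|Q_t(z,\cdot)-Q_{t+1}(o,\cdot)\|_{L^1(\X)}^2.$$
This function is non-increasing, because Markov kernels contract $L^1$. By $S$-invariance, $Q_t(z,\cdot)$ has entropy $\Ent(t)$ for every $z$. So Pinsker's inequality and the semigroup property give
$$\tfrac12\,\eta(t)^2\le\int\dd z\,Q_1(o,z)\int\dd y\,Q_t(z,y)\log\frac{Q_t(z,y)}{Q_{t+1}(o,y)}=\Ent(t+1)-\Ent(t).$$
Summing over $t=m,\dots,2m-1$ and using \eqref{entropy}, we find $m\,\eta(2m)^2\lesssim1$. Thus $\eta(t)\lesssim t^{-1/2}$ for $t\ge2$.

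By \eqref{AJO}, $Q_1(x,z)\le C_R\,e^{R|z|}Q_1(o,z)$ for $|x|\le R$, and $\int\dd z\,e^{2R|z|}Q_1(o,z)<\infty$. Since $Q_t(x,y)=\int\dd z\,Q_1(x,z)Q_{t-1}(z,y)$, we have
$$D_t(y):=\sup_{|x|\le R}|Q_t(x,y)-Q_t(o,y)|\le C_R\int\dd z\,e^{R|z|}Q_1(o,z)\,|Q_{t-1}(z,y)-Q_t(o,y)|.$$
The Cauchy--Schwarz inequality gives $\|D_t\|_{L^1(\X)}\le C_R'\,\eta(t-1)$. Finally, by \eqref{markov},
$$\osc_R(T_tf/E)(s)\le\int_S\dd y\,D_t(y)\,|(f/E)(sy)|,$$
and Minkowski's inequality completes the proof.
\end{proof}

The second lemma is an inequality of Hardy type. It controls the regions near the walls and outside the chamber.

\begin{lemma}\label{lem:hardy}
Let $U\subset\bar N$ be compact. For continuous $v\in L^p(S)$,
$$\Big(\int_U\dd\bar n\int_\fa\dd H\,\min(1,e^{-\mu(H)})^p\,|v(\bar ne^H)|^p\Big)^{1/p}\le C_U\,\|\osc_2v\|_{L^p(S)}.$$
\end{lemma}

\begin{proof}
Fix $\alpha\in\Sigma^+$ and let $\Omega_r=\{\bar ne^H:\bar n\in U,\ \ip{\alpha}{H}\le r\}$ for $r\in\mathbb R$. Choose a non-zero $Y$ in the root space $\mathfrak g_{-\alpha}$ with $|\exp(aY)|\le1$ for $0\le a\le1$. Then choose $L>0$ so large that the sets $U\exp(mLY)$, $m\in\mathbb Z$, are pairwise disjoint.

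Let $\bar ne^H\in\Omega_r$ and $0\le m\le e^{-r}/L$. The point
$$\bar n\exp(mLY)\,e^H=\bar ne^H\exp\big(mLe^{\ip{\alpha}{H}}Y\big)$$
is within distance $1$ of $\bar ne^H$, so $\osc_1v(\bar ne^H)\le2\osc_2v(\bar n\exp(mLY)e^H)$. There are at least $e^{-r}/L$ such integers $m$. Integrating $p$-th powers and summing over $m$, we obtain
$$\|\osc_1v\|_{L^p(\Omega_r)}\lesssim\min(1,e^{r/p})\,\|\osc_2v\|_{L^p(S)}.$$

Put $Z=\alpha/|\alpha|$. As $v\in L^p(S)$, for almost every $s$ we have $v(se^{-mZ})\to0$ when $m\to\infty$, and so $|v(s)|\le\sum_{m\ge0}\osc_1v(se^{-mZ})$. Hence, for $r\ge0$,
$$\|v\|_{L^p(\Omega_r)}\le\sum_{m\ge0}\|\osc_1v\|_{L^p(\Omega_{r-m|\alpha|})}\lesssim(1+r)\,\|\osc_2v\|_{L^p(S)}.$$
The lemma follows, since $\min(1,e^{-\mu(H)})\le\sum_{\alpha\in\Sigma^+}\sum_{r=0}^\infty e^{1-r}\,\mathbf 1_{\{\ip{\alpha}{H}\le r\}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
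Fix a compact neighborhood $U$ of the identity in $\bar N$. Finitely many left translates of $\kappa(U)\MM$ cover $K/\MM$, and $T_t$, $R_p$, $J_p$ commute with left translations by $K$. So it suffices to estimate the two norms on $\kappa(U)\MM\times\fa$. After applying $\flat$, this set becomes $Ue^\fa$.

Let $v=T_tf/E$. By subdividing a geodesic, we can write any $\sigma\in S$ as a product of at most $1+|\sigma|$ elements of $S$ of length at most $1$. Hence $\|v(\cdot\,\sigma)-v\|_{L^p(S)}\le(1+|\sigma|)\|\osc_1v\|_{L^p(S)}$. By \eqref{Rflat} and \eqref{EN},
\begin{equation}\label{Rv}
\|(R_pT_tf)^\flat-\cc_pv\|_{L^p(S)}\lesssim\|\osc_1v\|_{L^p(S)}.
\end{equation}

Now let $s=\bar ne^H\in Ue^\fa$ and $H'=H+\HH(\bar n)$, so that $H'-H$ is bounded. We have $\kappa(\bar n)e^{H'}=sn'$ with $n'=e^{-H}\mathsf n(\bar n)^{-1}e^H$, and therefore
$$(J_pT_tf)^\flat(s)=\tau(H')\,E(n')\,v(sn').$$
If $H'\in\fa^+$, then $\mu(H)$ is bounded below. In this case $|n'|\le R$ for a fixed $R$, and $0\le1-E(n')\lesssim|n'|\lesssim e^{-\mu(H)}$. If $H'\notin\fa^+$, then $\tau(H')=0$ and $\mu(H)$ is bounded above. In both cases \eqref{tau} gives
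$$|(J_pT_tf)^\flat(s)-v(s)|+(1-\tau(H'))\,|v(s)|\lesssim\osc_Rv(s)+\min(1,e^{-\mu(H)})\,|v(s)|.$$
Together with \eqref{Rv} and Lemmas \ref{lem:osc} and \ref{lem:hardy}, this proves the proposition.
\end{proof}

\subsection{Arbitrary $L^p$ initial data}
Let $u_0\in L^p(\X)$ be non-zero, and put
$$F=R_pu_0,\qquad F_t=R_pT_tu_0.$$
By \eqref{intertwine}, $\|F_t\|_p=\|G_t*F\|_p$ is non-increasing. To turn Proposition \ref{prop:key} into a relative estimate we need a lower bound for this norm. We get it by applying the classical argument for the logarithmic integral on complex lines.

\begin{lemma}\label{lem:lower}
We have $\log\|F_t\|_p=\mathrm o(t^{1/3})$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Since $F\neq0$, there is $g\in L^\infty(K)$ with $|g|\le1$ such that $F^g=\int_K\dd k\,g(k)F(k,\cdot)$ is non-zero. Let $f(x)=\int_K\dd k\,|u_0(kx)|$. Then $|F^g|\le R_pf\in L^p(\fa)$. Moreover $e^{-\ip{\rho_p}{H}}R_pf(H)$ is the Abel transform of the bi-$K$-invariant function $f$, so it is $W$-invariant. Hence
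$$e^{-\ip{\rho_p-w\rho_p}{H}}F^g\in L^p(\fa)\qquad\text{for all }w\in W.$$
If $w$ is the reflection in a simple root $\alpha$, then $\rho_p-w\rho_p$ is a positive multiple of $\alpha$.

Let $\mathcal C$ be the open cone generated by the simple roots, and let $\phi=G_1*F^g\neq0$. By the inequalities of H\"older and Young, there is $r_0>0$ such that the functions $e^{-\ip{\eta}{H}}\phi$, with $\eta\in\overline{\mathcal C}$ and $|\eta|\le4r_0$, are bounded in $L^2(\fa)$. So $\widehat\phi(\xi-i\eta)$ is holomorphic for $\eta\in\mathcal C$, $|\eta|<2r_0$, and by the Cauchy--Schwarz inequality it is $\mathrm O(\operatorname{dist}(\eta,\partial\mathcal C)^{-\ell/2})$ there. As it is not identically zero, we can choose $r_1\in(0,r_0)$ and a unit vector $\omega_0\in\mathcal C$ with $\widehat\phi(-ir_1\omega_0)\ne0$.

Let $\Omega\subset\mathcal C$ be a small compact neighborhood of $\omega_0$ in the unit sphere. For $\omega\in\Omega$ and small $\epsilon>0$, the function
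$$f_{\omega,\epsilon}(z)=\widehat\phi(z\omega-i\epsilon\omega_0)$$
is holomorphic near the half-disc $\{|z|\le r_0,\ \im z\le0\}$. Uniformly in $\omega$ and $\epsilon$, it satisfies $|f_{\omega,\epsilon}(z)|\lesssim|\im z|^{-\ell/2}$ and $|f_{\omega,\epsilon}(-ir_1)|\gtrsim1$. The harmonic measure of the half-disc at $-ir_1$ has a bounded density, which is bounded below on $[0,r_0/2]$. Subharmonicity of $\log|f_{\omega,\epsilon}|$ therefore gives
$$\int_0^{r_0/2}\dd r\,\log^-|f_{\omega,\epsilon}(r)|\lesssim1+\int_{-r_0}^{r_0}\dd r\,\log^+|f_{\omega,\epsilon}(r)|\lesssim1+\int_{-r_0}^{r_0}\dd r\,|r|^{\ell-1}|f_{\omega,\epsilon}(r)|^2.$$
By the Plancherel theorem, the integral of the right side over $\Omega$ is bounded uniformly in $\epsilon$. Along a sequence $\epsilon\to0$ we have $\widehat\phi(\cdot-i\epsilon\omega_0)\to\widehat\phi$ almost everywhere. Fatou's lemma yields
$$\int_\Omega\dd\omega\int_0^{r_0/2}\dd r\,\log^-|\widehat\phi(r\omega)|<\infty.$$

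Consequently the mean of $\log^-|\widehat\phi(r\omega)|$ over $\Omega\times[a/2,a]$ is $\mathrm o(1/a)$ as $a\to0$. By the inequalities of Young and Jensen,
$$\|F_t\|_p^2\gtrsim\|G_t*\phi\|_2^2\gtrsim e^{-2ta^2}\int_\Omega\dd\omega\int_{a/2}^a\dd r\,r^{\ell-1}|\widehat\phi(r\omega)|^2\gtrsim a^\ell\,e^{-2ta^2-\mathrm o(1/a)}.$$
Taking $a=b\,t^{-1/3}$, we get $\liminf t^{-1/3}\log\|F_t\|_p\ge-b^2$ for every $b>0$. Since $\|F_t\|_p\le\|F\|_p$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Fix $\chi\in\mathcal C_c^\infty(\fa)$ equal to $1$ on the unit ball. By scaling and \eqref{sobolev},
\begin{equation}\label{high}
\|(1-\chi(\sqrt sD))\,G_t\|_1\lesssim e^{-t/(2s)}\qquad(0<s\le t).
\end{equation}
The multiplier $\chi(\sqrt sD)e^{s|D|^2}$ is bounded on $L^p(\fa)$, with a norm independent of $s$. Splitting $G_{t-s}*F$ into low and high frequencies, we obtain
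$$\|F_{t-s}\|_p\lesssim\|F_t\|_p+e^{-t/(4s)}\|F\|_p\qquad(0<s\le t/2).$$
By Lemma \ref{lem:lower}, there is thus a constant $C_1$ such that, for every $L>0$,
\begin{equation}\label{slow}
\|F_{t-s}\|_p\le C_1\|F_t\|_p\qquad\text{if }0<s\le Lt^{2/3}\text{ and }t\ge t_0(L).
\end{equation}

Let $\mathcal E(t)=\|F_t-\cc_pJ_pT_tu_0\|_p+\|(1-\tau)F_t\|_p$. Proposition \ref{prop:key}, applied to $f=T_{t-s}u_0$, gives
\begin{equation}\label{restart}
\mathcal E(t)\le C_2\,s^{-1/2}\,\|T_{t-s}u_0\|_p\qquad(3\le s\le t).
\end{equation}
The ratio $\varrho(t)=\|T_tu_0\|_p/\|F_t\|_p$ is bounded on bounded intervals. Fix $s\ge3$ with $C_1C_2s^{-1/2}\le\cc_p/2$. Since $\cc_p\|T_tu_0\|_p\le\|F_t\|_p+\mathcal E(t)$, the last two displays give $\varrho(t)\le\cc_p^{-1}+\frac12\varrho(t-s)$ for large $t$. Hence $\varrho$ is bounded.

Now take $s=Lt^{2/3}$ in \eqref{restart}. By \eqref{slow}, $\mathcal E(t)\le CL^{-1/2}t^{-1/3}\|F_t\|_p$ for large $t$, with $C$ independent of $L$. As $L$ is arbitrary,
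\begin{equation}\label{main}
\mathcal E(t)=\mathrm o(t^{-1/3})\,\|F_t\|_p,\qquad\text{and so}\qquad\cc_p\,e^{\beta_pt}\|u(t,\cdot)\|_p\sim\|F_t\|_p.
\end{equation}
By \eqref{JU}, $\cc_pe^{\beta_pt}\|u(t,\cdot)-U_p(t,\cdot)\|_p\le\mathcal E(t)$. This proves \eqref{relative}, and \eqref{decay} follows from Lemma \ref{lem:lower}.

If $u_0\ge0$, then $F\ge0$. Since $G_{t/2}\le2^{\ell/2}G_t$, we have $\|F_{t/2}\|_p\le2^{\ell/2}\|F_t\|_p$. Taking $s=t/2$ in \eqref{restart} gives $\mathcal E(t)\lesssim t^{-1/2}\|F_t\|_p$.
\end{proof}

By \eqref{abel}, $R_p(e^{\beta_pt}h_t)=G_t(\cdot-2t\rho_p)=\gamma_t$. So \eqref{main}, applied to $u_0=h_1$, gives
\begin{equation}\label{hG}
\|\cc_pe^{\beta_pt}J_ph_t-\gamma_t\|_p=\mathrm o(\|G_t\|_p),\qquad\cc_pe^{\beta_pt}\|h_t\|_p\sim\|G_t\|_p.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:iff}(i)]
Put $B(t)=\|G_t*F-M\otimes G_t\|_p$, so that $\|F_t\|_p\le B(t)+\|M\|_p\|G_t\|_p$. By \eqref{main} and \eqref{hG},
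$$\cc_pe^{\beta_pt}\|u(t,\cdot)-Mh_t\|_p=(1+\mathrm o(1))\,B(t)+\mathrm o(\|G_t\|_p).$$
Hence the convergence holds if and only if $B(t)=\mathrm o(\|G_t\|_p)$. By \eqref{push} and the substitution $Z=rH$, $r=1/(2\sqrt t)$, this is the stated condition.
\end{proof}

\begin{remark}\label{rem:L1}
If $p=1$, then $F\in L^1(K\times\fa)$ and $M_1(u_0)(k)=\int_\fa\dd H\,F(k,H)$. With $M=M_1(u_0)$, \eqref{euclid} and dominated convergence in $k$ give $B(t)\to0$. So \eqref{old} holds for $p=1$ and all $u_0\in L^1(\X)$.
\end{remark}

\subsection{Initial data in $L^q$, $q<p$}

\begin{proof}[Proof of Theorem \ref{thm:B} for $p<2$]
Let $F=R_pu_0$, and let $j$ be as in Remark \ref{rem:order}. In the integral
$$G_t*F(k,H)=\int_\fa\dd H'\,F(k,H')\,G_t(H-H')$$
we expand $G_t(H-H')$ in $H'$ by Taylor's formula, using $\|\nabla^mG_t\|_p\lesssim t^{-m/2}\|G_t\|_p$. Expanding to order $j-1$ about $H_k$ gives
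$$\|G_t*F(k,\cdot)\|_p\lesssim\mathsf m(k)\,t^{-j/2}\|G_t\|_p,$$
uniformly in $k$. Expanding to order $j$ about the origin gives, for almost every $k$,
$$\|G_t*F(k,\cdot)-P_j(k,-\nabla)G_t\|_p\le C(k)\,t^{-(j+1)/2}\|G_t\|_p.$$
Since $\mathsf m\in L^p(K)$, dominated convergence and \eqref{intertwine} yield
$$\|R_pT_tu_0-P_j(k,-\nabla)\gamma_t\|_{L^p(K\times\fa)}=\mathrm o\big(t^{-j/2}\|G_t\|_p\big).$$
By scaling, $\|P_j(k,-\nabla)\gamma_t\|_{L^p(K\times\fa)}=C\,t^{-j/2}\|G_t\|_p$ with $0<C<\infty$. In particular $T_1u_0\in L^p(\X)$ is non-zero. By \eqref{main} for this datum, we may replace $R_pT_tu_0$ by $\cc_pJ_pT_tu_0$ in the last display.

The function $t^{j/2}M_p^j(u_0)$ is a fixed polynomial in $Z=(H-2t\rho_p)/\sqrt t$, with coefficients in $L^p(K)$. By \eqref{gauss}, both functions in the first estimate of \eqref{hG} are $\mathrm O(t^{-\ell/2}e^{-|Z|^2/5})$. So that estimate remains true after multiplication by a polynomial in $Z$, and
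$$\big\|\cc_pe^{\beta_pt}J_p\big(M_p^j(u_0)h_t\big)-P_j(k,-\nabla)\gamma_t\big\|_p=\mathrm o\big(t^{-j/2}\|G_t\|_p\big).$$
As $J_p$ is an isometry and $\cc_pe^{\beta_pt}\|h_t\|_p\sim\|G_t\|_p$, both assertions follow.
\end{proof}

Every $j\ge0$ occurs, as the data $u_0=(\Delta+\beta_p)^jh_1$ show.

\subsection{Optimality}
Put $z(\xi)=\ip{\xi}{\xi}+2i\ip{\rho_p}{\xi}$, so that $\widehat{\gamma_t}=e^{-tz}$. Let $\vartheta$ be a finite complex measure on $[0,\infty)$ with Laplace transform $\Theta$. Since $T_s$ is a contraction,
\begin{equation}\label{data}
u_0=\int\dd\vartheta(s)\,e^{\beta_p(s+1)}h_{s+1}
\end{equation}
is a bi-$K$-invariant function in $L^p(\X)$. For this datum $\widehat{F_t}=\Theta(z)\,e^{-(t+1)z}$. Let
$$\theta=\cc_p^{-1}\int_{\bar N}\dd\bar n\,e^{-\frac2p\ip{\rho}{\HH(\bar n)}}\,\HH(\bar n)\in\fa.$$
By \eqref{nbar}, $\ip{\theta}{\rho}>0$.

\begin{lemma}\label{lem:second}
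If the function \eqref{data} is non-zero, then
$$\cc_pe^{\beta_pt}\|u(t,\cdot)-U_p(t,\cdot)\|_p=\|\partial_\theta F_t\|_p+\mathrm O(t^{-2/3})\|F_t\|_p.$$
\end{lemma}

\begin{proof}
Let $B(\xi)=\cc_p/\cc(-\xi-i\rho_p)$. For $\mu(H)\ge1$, \eqref{inv} and \eqref{HC} give
$$h_t(e^H)=(2\pi)^{-\ell}\int_\fa\dd\lambda\,\cc(-\lambda)^{-1}e^{-t(\ip{\lambda}{\lambda}+|\rho|^2)}\,\Phi_\lambda(H).$$
Shifting the contour to $\fa+i\rho_p$, we obtain for $t\ge1$
$$\cc_pe^{\beta_pt}J_ph_t(H)=B(D)\gamma_t(H)+\mathrm O(e^{-\mu(H)}).$$
Fix a small $\epsilon>0$. On the ball $|H-2t\rho_p|\le\epsilon t$ we have $\mu(H)\gtrsim t$. Outside this ball, $\gamma_t$ and $e^{\beta_pt}J_ph_t$ have exponentially small $L^p$ norms, by \eqref{gauss}. So does $B(D)\gamma_t$, because a further shift of length $\epsilon/2$ in the direction of $H-2t\rho_p$ bounds it there by $Ce^{-\epsilon|H-2t\rho_p|/4}$. Thus, for some $c>0$,
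$$\|\cc_pe^{\beta_pt}J_ph_t-B(D)\gamma_t\|_p+\|(1-\tau)\gamma_t\|_p\lesssim e^{-ct}.$$
We use this at time $t+s+1$ and integrate against $\vartheta$. By \eqref{JU},
$$\cc_pe^{\beta_pt}\|u(t,\cdot)-U_p(t,\cdot)\|_p=\|(B(D)-1)F_t\|_p+\mathrm O(e^{-ct}).$$

By \eqref{cfun}, $B(\xi)=1-i\ip{\theta}{\xi}+B_2(\xi)$, where $B_2$ vanishes to second order at the origin. By scaling and \eqref{sobolev}, $B_2(D)\chi(t^{1/3}D)$ has norm $\mathrm O(t^{-2/3})$ on $L^p(\fa)$. Since $B_2(D)G_1\in L^1$, \eqref{high} gives $\|B_2(D)(1-\chi(t^{1/3}D))F_t\|_p\lesssim e^{-t^{1/3}/4}$. By Lemma \ref{lem:lower}, this term and $e^{-ct}$ are both $\mathrm O(t^{-2/3})\|F_t\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
If $\vartheta$ is the unit mass at $0$, then $u_0$ is a multiple of $h_1$, and $\|\partial_\theta F_t\|_p\asymp t^{-1/2}\|F_t\|_p$. The last assertion follows from Lemma \ref{lem:second} and \eqref{main}.

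Now let $\varepsilon(t)\to0$ be given. For $m\ge1$ put
$$\epsilon_m=1/m!,\qquad d_m=(\epsilon_m/t_m)^{1/3},\qquad\Lambda_m=t_md_m^2=\epsilon_m/d_m=\epsilon_m^{2/3}t_m^{1/3}.$$
We choose $t_m\to\infty$ inductively, so that $\varepsilon(t_m)\le\epsilon_m$ and $\log t_m+\sum_{l<m}\Lambda_l=\mathrm o(\Lambda_m)$. Then fixed powers of $t_m$ and $d_m$ are $e^{\mathrm o(\Lambda_m)}$. With $L=|\rho_p|^{-2}$, define for $\re z>0$
$$\Psi(z)=L\sum_{m\ge1}\frac{\epsilon_m}{z+d_m},\qquad\Theta(z)=\frac{z^{2\ell+1}}{(1+z)^{2\ell+2}}\,e^{-\Psi(z)}.$$
Each term of $\Psi$ has positive real part, and $|\Psi^{(l)}(z)|\lesssim|z|^{-l-1}$. Hence
\begin{equation}\label{Theta}
|\Theta^{(l)}(z)|\lesssim\frac{|z|}{(1+|z|)^2}\,e^{-\re\Psi(z)}\qquad(0\le l\le\ell).
\end{equation}
In particular $\Theta$ and $\Theta'$ lie in the Hardy space $H^2$ of the right half-plane. By the Paley--Wiener theorem, $\Theta$ is the Laplace transform of a function $\vartheta$ with $(1+s)\vartheta(s)\in L^2(0,\infty)$, so $\vartheta\in L^1$. Define $u_0$ by \eqref{data}. It is non-zero, since $\Theta$ has no zeros in the open half-plane.

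For $\xi=d_m\zeta\ne0$, the size of $\widehat{F_{t_m}}(\xi)$ is governed by the function
$$\phi_m(\zeta):=\frac{\re\,[t_mz(\xi)+\Psi(z(\xi))]}{\Lambda_m}=|\zeta|^2+\re\frac{L}{1+d_m|\zeta|^2+2i\ip{\rho_p}{\zeta}}+e_m(\zeta).$$
Here $e_m\ge0$ collects the terms of $\Psi$ with index $l\neq m$. The sum of the first two terms converges locally uniformly to
$$\phi(\zeta)=|\zeta|^2+\frac{L}{1+4\ip{\rho_p}{\zeta}^2}.$$
The minimum of $\phi$ is $3L/4$, attained only at $\pm\zeta_*$, where $\zeta_*=L\rho_p/2$. Near $\zeta_*$ we have $|z(\xi)|\asymp d_m$, and so
$$e_m\lesssim\Lambda_m^{-1}\sum_{l<m}\Lambda_l+\epsilon_m^{-1}\sum_{l>m}\epsilon_l\longrightarrow0.$$
Also $\phi_m(\zeta)\ge|\zeta|^2$ everywhere. By \eqref{Theta}, $\widehat{F_{t_m}}$ is of class $\mathcal C^\ell$, and its derivatives of order at most $\ell$ are $\mathrm O\big(t_m^\ell\,e^{-|\xi|^2/2}e^{-\Lambda_m\phi_m(\xi/d_m)}\big)$. Using \eqref{sobolev} for the upper bound, and the Hausdorff--Young inequality near $d_m\zeta_*$ for the lower bound, we get
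\begin{equation}\label{size}
\|F_{t_m}\|_p=e^{-(3L/4+\mathrm o(1))\Lambda_m}.
\end{equation}
Since $\varepsilon(t_m)t_m^{1/3}=\mathrm o(\Lambda_m)$, \eqref{size} and \eqref{main} give the claimed bound on $\|u(t_m,\cdot)\|_p$ for large $m$.

Finally, let $\chi_0\in\mathcal C_c^\infty(\mathbb R)$ be equal to $1$ near $0$ and supported where $|r|\le\frac12\ip{\theta}{\zeta_*}$, and put $\Pi_m=\chi_0(\ip{\theta}{D}/d_m)$. On the slab $|\ip{\theta}{\zeta}|\le\frac12\ip{\theta}{\zeta_*}$ the minimum of $\phi$ exceeds $3L/4$. So the argument for the upper bound in \eqref{size} gives $\|\Pi_mF_{t_m}\|_p=\mathrm o(\|F_{t_m}\|_p)$. The function $(1-\chi_0(r))/r$ and its derivative are in $L^2(\mathbb R)$, so it is the Fourier transform of an integrable function. Therefore
$$(1-\mathrm o(1))\,\|F_{t_m}\|_p\le\|(1-\Pi_m)F_{t_m}\|_p\lesssim d_m^{-1}\,\|\partial_\theta F_{t_m}\|_p.$$
We have $d_mt_m^{2/3}\ge\Lambda_m\to\infty$. By Lemma \ref{lem:second} and \eqref{main}, the relative error at time $t_m$ is thus $\gtrsim d_m=\epsilon_m^{1/3}t_m^{-1/3}$. For large $m$ it exceeds $\varepsilon(t_m)\,t_m^{-1/3}$.
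\end{proof}

\section{$L^p$ convergence, $2\le p\le\infty$}\label{sec:large}

\subsection{The case $p=2$}
We rescale the solution, and prove weak convergence together with convergence of the norms. The scaling limit of spherical functions used below is of the kind studied in \cite{ABJ02}.

\begin{proof}[Proof of Theorem \ref{thm:B} for $p=2$]
Let $j$ and $P=P_j$ be as in Remark \ref{rem:order}. By \eqref{push}, $\mathcal Hu_0(\cdot,k)$ is the Fourier transform of $R_2u_0(k,\cdot)$. Taylor's formula about $H_k$ and about the origin gives, for almost every $k$ and all $\lambda\in\fa$,
\begin{equation}\label{Hu}
|\mathcal Hu_0(\lambda,k)|\lesssim\mathsf m(k)\,|\lambda|^j,\qquad t^{j/2}\,\mathcal Hu_0(\lambda/\sqrt t,k)\longrightarrow P(k,-i\lambda),
\end{equation}
where $\mathsf m\in L^2(K)$. Fix $y\in G$. By \eqref{split} and \eqref{Hu},
\begin{equation}\label{Py}
t^{j/2}\,(u_0*\varphi_{\lambda/\sqrt t})(y)\longrightarrow P^y(-i\lambda):=\int_K\dd k\,P(k,-i\lambda)\,b_y(k),
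\end{equation}
and the left side is $\mathrm O(|\lambda|^j)$. Hence every $P^y$ is $W$-invariant. By \eqref{dense}, so is $P(k,\cdot)$ for almost every $k$.

For $k\in K$ and $Z\in\fa^+$ put
\begin{align*}
V_t(k,Z)&=t^{(\ell+\nu_0+j)/2}\,e^{|\rho|^2t}\,\delta(\sqrt tZ)^{1/2}\,u(t,ke^{\sqrt tZ}),\\
V(k,Z)&=\frac{1}{(2\pi)^{\ell}\,\bb(0)}\int_\fa\dd\lambda\,e^{i\ip{\lambda}{Z}-|\lambda|^2}\,\ppi(-i\lambda)\,P(k,-i\lambda)=\frac{P(k,-\nabla)(\ppi G_1)(Z)}{2^{\nu_0}\,\bb(0)}.
\end{align*}
We claim that $V_t\to V$ in $L^2(K\times\fa^+)$.

\emph{Step 1: convergence of the norms.} By \eqref{inv} and \eqref{split},
$$\|u(t,\cdot)\|_2^2=\int_\X(u_0*h_{2t})\,\overline{u_0}=C_0\int_\fa\dd\lambda\,|\cc(\lambda)|^{-2}e^{-2t(|\lambda|^2+|\rho|^2)}\int_K\dd k\,|\mathcal Hu_0(\lambda,k)|^2.$$
Lemma \ref{lem:KS} justifies the use of Fubini's theorem. Since $|\cc|^{-2}=\ppi^2|\bb|^{-2}$, \eqref{Hu} gives
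$$\|V_t\|_2^2=t^{\nu/2+j}e^{2|\rho|^2t}\|u(t,\cdot)\|_2^2\longrightarrow\frac{C_0}{\bb(0)^2}\int_K\dd k\int_\fa\dd\lambda\,e^{-2|\lambda|^2}\ppi(\lambda)^2\,|P(k,-i\lambda)|^2.$$
The formula for $V$ defines a $W$-skew function on $\fa$. So, by the Euclidean Plancherel theorem, this limit equals $\|V\|^2_{L^2(K\times\fa^+)}$. It is positive.

\emph{Step 2: spherical means.} By \eqref{inv} and \eqref{split},
$$u^y(t,x):=\int_K\dd k\,u(t,ykx)=C_0\int_\fa\dd\lambda\,|\cc(\lambda)|^{-2}e^{-t(|\lambda|^2+|\rho|^2)}\,(u_0*\varphi_\lambda)(y)\,\varphi_\lambda(x).$$
For regular $\lambda\in\fa$ and $Z\in\fa^+$, \eqref{HC} gives
$$t^{-\nu_0/2}\,\delta(\sqrt tZ)^{1/2}\,\varphi_{\lambda/\sqrt t}(e^{\sqrt tZ})\longrightarrow\bb(0)\sum_{w\in W}\frac{e^{i\ip{w\lambda}{Z}}}{\ppi(iw\lambda)},$$
and the left side is $\mathrm O((1+|Z|)^{\nu_0})$ by \eqref{phi0}. We rescale $\lambda$ and apply dominated convergence, using \eqref{Py}, the $W$-invariance of $P^y$ and the identity $\ppi(\lambda)^2=\ppi(iw\lambda)\ppi(-iw\lambda)$. The result is
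\begin{equation}\label{means}
t^{(\ell+\nu_0+j)/2}\,e^{|\rho|^2t}\,\delta(\sqrt tZ)^{1/2}\,u^y(t,e^{\sqrt tZ})\longrightarrow\int_K\dd k\,V(k,Z)\,b_y(k),
\end{equation}
and the left side is uniformly bounded for bounded $Z$.

\emph{Step 3: weak convergence.} For $\chi\in\mathcal C_c(\fa^+)$ let $\chi_t(x)=t^{-\ell/4}\delta(x^+)^{-1/2}\chi(x^+/\sqrt t)$. If $k^{-1}y\in ne^{A}K$ with $n\in N$, then $y^{-1}ke^H\in Ke^{H-A}(e^{-H}n^{-1}e^H)$. So by \eqref{basic},
$$(y^{-1}ke^H)^+=H-A(k^{-1}y)+\mathrm o(1)\qquad\text{as }\mu(H)\to\infty,$$
uniformly in $k$. For large $t$, the functions $\chi_t(x)$ and $\chi_t(y^{-1}x)$ vanish unless $x^+/\sqrt t$ lies in a fixed compact subset of $\fa^+$. It follows that $\|\chi_t(y^{-1}\cdot)-b_y\chi_t\|_{L^2(\X)}\to0$. Therefore, by Step 1,
\begin{align*}
\int_K\dd k\int_{\fa^+}\dd Z\,V_t(k,Z)\,b_y(k)\chi(Z)&=t^{\nu/4+j/2}e^{|\rho|^2t}\int_\X u(t,\cdot)\,b_y\chi_t\\
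&=t^{\nu/4+j/2}e^{|\rho|^2t}\int_\X u^y(t,\cdot)\,\chi_t+\mathrm o(1).
\end{align*}
By \eqref{means} this tends to $\iint V\,b_y\chi$. The functions $b_y\otimes\chi$ span a dense subspace of $L^2(K/\MM\times\fa^+)$, by \eqref{dense}. Hence $V_t\to V$ weakly, and by Step 1 also in norm. The claim is proved.

\emph{Step 4: comparison with the heat kernel.} The computation of Step 2, applied to \eqref{inv}, gives
$$V_t^0(Z):=t^{(\ell+\nu_0)/2}e^{|\rho|^2t}\delta(\sqrt tZ)^{1/2}h_t(e^{\sqrt tZ})\longrightarrow V^0(Z):=\frac{\ppi(Z)\,G_1(Z)}{2^{\nu_0}\,\bb(0)}.$$
By \eqref{gauss}, $V_t^0\lesssim e^{-|Z|^2/5}$. A skew polynomial is divisible by $\ppi$, so $V/V^0$ is a polynomial in $Z$ with coefficients in $L^2(K)$. It equals $t^{j/2}M_2^j(u_0)(t,ke^{\sqrt tZ})$. By dominated convergence, $V_t^0\to V^0$ and $(V/V^0)V_t^0\to V$ in $L^2$. Thus
$$\|V_t-(V/V^0)V_t^0\|_2\longrightarrow0,\qquad\|V_t\|_2/\|V_t^0\|_2\longrightarrow\|V\|_2/\|V^0\|_2>0.$$
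Undoing the scaling gives the two assertions of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}(ii)]
Let $\sigma_t$ be the probability measure on $\fa$ proportional to $e^{-2t|\lambda|^2}|\cc(\lambda)|^{-2}\dd\lambda$, and put
$$B(t)^2=\int\dd\sigma_t(\lambda)\,\|\mathcal Hu_0(\lambda,\cdot)-M\|_{L^2(K)}^2.$$
Let $f\in\mathcal C_c(\X)$ and $M'=M_2(f)=\mathcal Hf(0,\cdot)$. By Theorem \ref{thm:B}, $\|f*h_t-M'h_t\|_2=\mathrm o(\|h_t\|_2)$. By the Plancherel theorem,
$$\|h_t\|_2^{-2}\,\|(u_0-f)*h_t\|_2^2=\int\dd\sigma_t(\lambda)\,\|\mathcal Hu_0(\lambda,\cdot)-\mathcal Hf(\lambda,\cdot)\|_{L^2(K)}^2.$$
The function $\mathcal Hf$ is bounded and continuous, and $\sigma_t$ concentrates at the origin. Hence
$$\limsup_{t\to\infty}\Big|\,\|h_t\|_2^{-1}\|u(t,\cdot)-Mh_t\|_2-B(t)\Big|\le2\,\|M-M'\|_{L^2(K)}.$$
By \eqref{dense}, the right side can be made arbitrarily small. So the convergence holds if and only if $B(t)\to0$.

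Let $I(r)$ be the integral in condition (ii). It grows at most polynomially, and integration by parts gives $B(t)^2\asymp t^{\nu/2}\int_0^\infty\dd r\,r\,e^{-2r^2}I(r/\sqrt t)$. As $I$ is non-decreasing, $B(t)\to0$ if and only if $I(r)=\mathrm o(r^\nu)$ as $r\to0$.
\end{proof}

\subsection{The case $2<p\le\infty$}
For $j\ge0$ let
\begin{equation}\label{psij}
\psi_j(x)=\frac{C_0}{j!}\int_\fa\dd\lambda\,e^{-|\lambda|^2}\ppi(\lambda)^2\,\frac{\partial^j}{\partial s^j}\Big|_{s=0}\big\{|\bb(s\lambda)|^{-2}\varphi_{s\lambda}(x)\big\}.
\end{equation}
Then $\psi_0$ is a positive multiple of $\varphi_0$, and $\psi_j=0$ for odd $j$. By \eqref{phi0}, $|\psi_j(x)|\lesssim(1+|x|)^j\varphi_0(x)$. Replace $\lambda$ by $s\lambda$ in \eqref{inv}, with $s=t^{-1/2}$, and apply Taylor's formula in $s$. By \eqref{phi0}, for every $m\ge0$, uniformly in $t\ge1$ and $x\in G$,
\begin{equation}\label{expansion}
\Big|t^{\nu/2}e^{|\rho|^2t}h_t(x)-\sum_{j<m}t^{-j/2}\psi_j(x)\Big|\lesssim t^{-m/2}(1+|x|)^m\varphi_0(x).
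\end{equation}
The first term of this expansion is the local limit theorem, see \cite{Bou81,AJ99}.

\begin{proof}[Proof of Theorem \ref{thm:B} for $p>2$]
By \eqref{expansion} and Lemma \ref{lem:KS}, for every $p>2$ and $m\ge0$,
\begin{equation}\label{expu}
\Big\|t^{\nu/2}e^{|\rho|^2t}u(t,\cdot)-\sum_{j<m}t^{-j/2}\,u_0*\psi_j\Big\|_p\lesssim t^{-m/2}\,\|u_0\|_q.
\end{equation}
Suppose that $u_0*\psi_j=0$ for all $j$. Since $\|u(t,\cdot)\|_2^2\le\|u(2t,\cdot)\|_{q'}\|u_0\|_q$, the quantity $e^{|\rho|^2t}\|u(t,\cdot)\|_2$ would decay faster than any power of $t$. This contradicts the case $p=2$. So there is a least $j$ with $u_0*\psi_j\ne0$, and \eqref{expu} gives
$$t^{(\nu+j)/2}e^{|\rho|^2t}\,u(t,\cdot)\longrightarrow u_0*\psi_j\qquad\text{in }L^p(\X).$$

By \eqref{expansion} with $m=0$ and $m=1$, the quotient $t^{\nu/2}e^{|\rho|^2t}h_t/\psi_0$ is uniformly bounded and tends to $1$ locally uniformly. The function $u_0*\psi_j$ lies in $L^p$. It also vanishes at infinity, because $\psi_j\in L^{q'}\cap\mathcal C_0$. Therefore
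$$t^{(\nu+j)/2}e^{|\rho|^2t}\,M_p^j(u_0)(t,\cdot)\,h_t\longrightarrow u_0*\psi_j\qquad\text{in }L^p(\X)$$
as well, including for $p=\infty$. Finally, $t^{\nu/2}e^{|\rho|^2t}\|h_t\|_p\to\|\psi_0\|_p$ by \eqref{expansion}. The theorem follows, with $C=\|u_0*\psi_j\|_p/\|\psi_0\|_p$.
\end{proof}

\section{Appendix}

We write out the profile on the real hyperbolic space $\mathbb H^n$ of curvature $-1$. Here $\fa=\mathbb R$, $\rho=\frac{n-1}2$ and
$$\cc(\lambda)=\frac{\Gamma(2\rho)\,\Gamma(i\lambda)}{\Gamma(\rho)\,\Gamma(i\lambda+\rho)}.$$
The measure \eqref{haar} is $2^{n-1}/|\mathbb S^{n-1}|$ times the Riemannian volume. For a direction $\omega\in\mathbb S^{n-1}$ and a point $y$ with polar coordinates $(s,\omega')$, put $B(y,\omega)=\cosh s-(\sinh s)\,\omega\cdot\omega'$. Then \eqref{profile} becomes
$$U_p(t,r,\omega)=\frac{\Gamma(\rho_p+\rho)}{\pi^\rho\,\Gamma(\rho_p)}\,\frac{e^{-\rho^2t-\rho r}}{\sqrt{4\pi t}}\int_{\mathbb H^n}\dd\mathrm{vol}(y)\,u_0(y)\,B(y,\omega)^{-\rho}\,e^{-\frac{(r+\log B(y,\omega))^2}{4t}}.$$
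For $u_0\in L^q$ with $q<p<2$, the integer $j$ of Theorem \ref{thm:B} is the least one for which
$$\omega\longmapsto\int_{\mathbb H^n}\dd\mathrm{vol}(y)\,u_0(y)\,B(y,\omega)^{-\frac{n-1}p}\,\big(\log B(y,\omega)\big)^j$$
does not vanish almost everywhere. Up to a constant, $M_p^j(u_0)$ is the product of this function, of $t^{-j/2}$, and of the Hermite polynomial of degree $j$ in $(r-2t\rho_p)/(2\sqrt t)$.

We end with an example of infinite mass. Let $1<p<2$ and $1/p<a<1$, and let
$$u_0=(1+r)^{-a}\,e^{-\frac{n-1}pr}.$$
Then $u_0\in L^p(\mathbb H^n)$. Dominated convergence in the integral over $N$ gives $R_pu_0(H)\sim\cc_pH^{-a}$ as $H\to+\infty$, so $M_p(u_0)=\infty$. Since the Abel transform is even, $R_pu_0$ decays exponentially as $H\to-\infty$. Hence $t^{a/2}R_pu_0(\sqrt tZ)\to\cc_pZ^{-a}\mathbf 1_{\{Z>0\}}$ in $L^1(\mathbb R)+L^p(\mathbb R)$. By \eqref{main}, the solution is asymptotic in relative $L^p$ error to
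$$t^{-a/2}\,e^{-\beta_pt-\frac{n-1}pr}\int_0^\infty\dd Z\,Z^{-a}\,G_1\Big(\frac{r-2t\rho_p}{\sqrt t}-Z\Big),$$
and $\|u(t,\cdot)\|_p\sim C\,t^{(1-a)/2}\|h_t\|_p$. This solution travels at the same speed as the heat kernel, but it is larger by a power of $t$ and its profile is not Gaussian.

\end{document}
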